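\documentclass{amsart}
\usepackage{amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\E}{\mathcal E}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\bY}{\mathbf Y}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Measure-valued flows with fractional pressure]{Measure-valued solutions of the porous medium equation with fractional pressure and their regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35R11, 35K65, 35B65, 35D30, 31B15}
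\keywords{Nonlocal diffusion, Riesz energy, critical measures, domain variations, monotonicity formulas}

\begin{abstract}
We consider nonnegative measure-valued solutions of finite energy of $\p_t\mu=\dv(\mu\nabla(-\Delta)^{-s}\mu+\mu\nabla V)$ in $\R^n$, $n\ge2$. For $s<1/2$ we prove that every such solution has a bounded density and satisfies the entropy and energy identities. No regularity and no energy inequality are assumed. For $s\ge1/2$ the same holds if the solution is less concentrated than a hypersurface, and this condition is sharp for $s>1/2$. The main tool is a trilinear inequality, obtained by averaging a Weiss-type formula over its centers.
\end{abstract}
\maketitle

\section{Introduction}

Diffusions driven by a nonlocal pressure have received much attention since the work of Caffarelli and V\'azquez \cite{CV}; see \cite{CSV,SV,BIK,LMS,CGPS}. The model equation is
\begin{equation}\label{eq}
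\p_t\mu=\dv\big(\mu\nabla(u+V)\big),\qquad u=(-\Delta)^{-s}\mu=g*\mu\qquad\text{in }\R^n\times(0,T),
\end{equation}
where $n\ge2$, $0<s<1$, $p=n-2s$ and $g(x)=c_{n,s}|x|^{-p}$. Throughout, the external potential $V\in C^2(\R^n)$ has bounded first and second derivatives; the case $V=0$ is already of interest. Equation \eqref{eq} is the mean field equation for particles with Riesz repulsion \cite{Se}. Formally, it is the Wasserstein gradient flow of
\[
\F(\mu)=\tfrac12\E(\mu)+\int V\,d\mu,\qquad \E(\mu)=\iint g(x-y)\,d\mu(x)\,d\mu(y).
\]
Solutions with good properties can be constructed by approximation. Set $\alpha=n/(n+2-2s)$.

\begin{thm}[Existence of regular solutions, \cite{LMS}; see also \cite{CV,CSV,SV}]\label{known}
Let $V=0$, and let the initial datum be a probability measure with finite energy and finite second moment. Then \eqref{eq} has a solution $\rho\in L^2_{\rm loc}((0,\infty);H^{1-s})$ which satisfies $\|\rho(t)\|_\infty\le Ct^{-\alpha}$ and the energy dissipation inequality.
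\end{thm}

These estimates, like the H\"older theory of \cite{CSV}, concern the constructed solutions, or solutions assumed to satisfy a family of energy inequalities. They say nothing about an arbitrary solution, since for $n\ge2$ there is no general uniqueness theorem to fall back on. On the other hand, the equation makes sense for all measures of finite energy. Following the usual symmetrization (see \cite{Sch}), we replace $\int\nabla u\cdot Y\,d\mu$ by
\[
\B(\mu;Y)=\frac12\iint\nabla g(x-y)\cdot\big(Y(x)-Y(y)\big)\,d\mu(x)\,d\mu(y),
\]
which satisfies $|\B(\mu;Y)|\le\frac p2\,{\rm Lip}(Y)\,\E(\mu)$.

\begin{defn}[Weak solutions]\label{weak}
A \emph{weak solution} of \eqref{eq} is a narrowly continuous curve $\mu(t)$, $0<t<T$, of probability measures with locally bounded first moments, such that $\E(\mu(t))\in L^1_{\rm loc}(0,T)$ and, in the sense of distributions on $(0,T)$,
\[
\frac{d}{dt}\int\varphi\,d\mu=-\B(\mu;\nabla\varphi)-\int\nabla V\cdot\nabla\varphi\,d\mu\qquad\text{for all }\varphi\in C_c^\infty(\R^n).
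\]
\end{defn}

We ask whether all weak solutions are as regular as those of Theorem \ref{known}, or whether some can stay singular, or gain or lose energy anomalously. We answer this question for every $s\ne1/2$.

\begin{thm}[Regularity of weak solutions]\label{main}
Let $\mu$ be a weak solution. If $s\ge1/2$, assume in addition that there is $\delta>0$ such that, for every compact interval $I\subset(0,T)$,
\begin{equation}\label{H}
\int_I\int\mu(t)(B_r(x))^2\,d\mu(t)(x)\,dt\le C_I\,r^{2(n-1)+\delta},\qquad 0<r<1.\tag{H}
\end{equation}
Then $\mu(t)=\rho(t)\,dx$ for every $t$, and the following hold.
\begin{enumerate}
\item $\|\rho(t)\|_\infty\le C(n,s)\,(t^{-1}+L)^\alpha$, where $L=\sup(\Delta V)_+$.
\item $\rho\in L^2_{\rm loc}((0,T);H^{1-s})$ and, in the sense of distributions,
\[
\frac d{dt}\int\rho\log\rho=-\|\rho\|_{\dot H^{1-s}}^2+\int\rho\,\Delta V.
\]
\item $\nabla u\in L^2_{\rm loc}((0,T);L^2)$ and, for all $0<t_1<t_2<T$,
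\[
\F(\rho(t_2))+\int_{t_1}^{t_2}\!\!\int\rho\,|\nabla(u+V)|^2\,dx\,dt=\F(\rho(t_1)).
\]
\end{enumerate}
\end{thm}

The theorem has content already for stationary solutions. A measure of finite energy is \emph{critical} if $\frac d{d\tau}\F(({\rm id}+\tau Y)_\#\mu)$ vanishes at $\tau=0$ for all $Y\in C_c^\infty(\R^n;\R^n)$. Applying Theorem \ref{main} to a constant curve and letting $t\to\infty$, we obtain the following.

\begin{cor}[Regularity of critical measures]\label{crit}
Let $s<1/2$. Every critical probability measure with finite energy and finite first moment has a density $\rho\in H^{1-s}$ with $\rho\le C(n,s)L^\alpha$, and $\nabla(u+V)=0$ a.e.\ on $\{\rho>0\}$.
\end{cor}

\begin{rem}
(a) For $s>1/2$ one cannot take $\delta=0$ in \eqref{H}. Let $V=0$ and let $\sigma_R$ be the uniform probability on $\p B_R$, which has finite energy because $p<n-1$. Averaging $Y$ over $O(n)$ gives $\B(\sigma_R;Y)=-\frac p2\E(\sigma_R)R^{-2}\int x\cdot Y\,d\sigma_R$. Hence $\sigma_{R(t)}$ is a weak solution whenever $RR'=\frac p2\E(\sigma_R)$. It satisfies \eqref{H} with $\delta=0$ and is singular at all times.\\
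(b) Condition \eqref{H} holds for densities in $L^3_{\rm loc}((0,T);L^m)$ with $m>3n/(n+2)$, in particular for bounded ones. By comparison, the commutator method of \cite{CET,CCFS} alone needs $2(1-s)/3$ derivatives in $L^3$.\\
(c) For \emph{local minimizers} of interaction energies, dimension bounds and regularity were obtained in \cite{BCLR,CDM}, the latter by reduction to an obstacle problem. Critical measures need not satisfy the obstacle inequality. For the logarithmic kernel in the plane they are described by complex analysis \cite{MR}, and on the line the continuity of bounded critical points is studied in \cite{CFP}. For other kernels, equilibria can be fractal \cite{CaS}. We know of no earlier result like Corollary \ref{crit} for $n\ge2$.\\
(d) We do not know whether \eqref{H} can be dropped when $s=1/2$. We make no claim about uniqueness.
\end{rem}

The key step is an inequality for smooth nonnegative densities. Let
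\[
G_r(x)=(2\pi r^2)^{-n/2}e^{-|x|^2/2r^2},\qquad f_r=G_r*f,\qquad \kappa_*=-\min\{1,2s\}.
\]

\begin{thm}[Trilinear inequality]\label{tri}
Let $\kappa_*<\kappa\le1-s$ and $q=1-s-\kappa$. Let $\rho=G_\eps*\mu$, where $\eps>0$ and $\mu$ is a finite nonnegative measure. Then
\begin{equation}\label{triineq}
\int\rho\,\nabla(-\Delta)^{-s}\rho\cdot\nabla(-\Delta)^{-q}\rho\,dx\ \ge\ c\int_0^\infty r^{-2\kappa}\int\rho_r\,|r\nabla\rho_r|^2\,dx\,\frac{dr}r .
\end{equation}
Here $c=c(n,s,\kappa)>0$ is bounded below for $\kappa$ in compact subsets of $(\kappa_*,1-s)$.
\end{thm}

For $q=0$ this is essentially the Stroock--Varopoulos inequality. For $q=s>1/2$ it bounds a Wolff energy by a Riesz transform, and is closely related to the theorem of Jaye, Nazarov, Reguera and Tolsa \cite{JNRT}.

We work with the domain variation formula for the extension of \cite{CS}; see \cite[Section 6]{DT} for its use in deriving monotonicity formulas, and \cite{Se} for its use in Riesz flows. It yields a formula of Weiss type \cite{W} around each point $x$. Since $u$ is not constant on the support of $\rho$, that formula contains a term $u(y)-u(x)$ with no sign. The term is antisymmetric, so it disappears when the center $x$ is averaged against $\rho$. Averaging over centers is familiar from interaction Morawetz estimates \cite{CKSTT}, and positivity after symmetrization from \cite{MV}.

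Here is the plan. Section \ref{sec2} introduces the domain variation formula and the mollified equation. Theorem \ref{tri} is proved in Section \ref{sec3}. In Section \ref{sec4} we use it to raise the regularity of a weak solution in finitely many steps. Section \ref{sec5} shows that for $s<1/2$ finite energy suffices to start this process, and Section \ref{sec6} completes the proof of Theorem \ref{main}. Some standard facts are recalled in the appendix.

\tableofcontents

\section{Weak solutions and domain variations}\label{sec2}

\subsection{Notation} We write $a\lesssim b$ for $a\le Cb$. Unless stated otherwise, $C$ depends only on $n$, $s$ and, where it appears, $\kappa$. For a finite measure $\mu\ge0$ put
\[
b_r=r\nabla\mu_r,\qquad A(r)=\int\mu_r|b_r|^2\,dx,\qquad M(r)=\int\mu_r^3\,dx .
\]
Since $\p_r\mu_r=r\Delta\mu_r$, we have $-rM'=6A$, that is,
\begin{equation}\label{MA}
M(r)=6\int_r^\infty A(l)\,\frac{dl}l .
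\end{equation}
For a probability measure $A(r)\lesssim r^{-2n}$. If $Q$ runs over a grid of cubes of side comparable to $r$, then
\begin{equation}\label{cubes}
r^{2n}M(r)\approx\sum_Q\mu(Q)^3\approx\int\mu(B_r(x))^2\,d\mu(x).
\end{equation}

Given $\xi\in\R^n$ and $r>0$, let $\pi$ be the law of $(y-\xi)/r$ under the probability $G_r(y-\xi)\,d\mu(y)/\mu_r(\xi)$. Its mean and covariance matrix are
\[
\beta=b_r/\mu_r,\qquad \Sigma=I+r^2D^2\log\mu_r\ge0 .
\]

\begin{lem}\label{rh}
We have $\int\mu_r^3|\beta|^4\le\frac{n+2}3A(r)$. Consequently
\[
\|b_r\|_3^3\lesssim A(r),\qquad A(r)\le2\int_{\{|\beta|^2\le n+2\}}\mu_r^3|\beta|^2 .
\]
\end{lem}
\begin{proof}
By scaling take $r=1$. From $\int\dv(\mu_1^3|\beta|^2\beta)=0$ and $D\beta=\Sigma-I\ge-I$ we get
\[
3\int\mu_1^3|\beta|^4=-\int\mu_1^3\big(|\beta|^2\dv\beta+2D\beta\,\beta\cdot\beta\big)\le(n+2)\int\mu_1^3|\beta|^2 .
\]
The other two claims follow from the inequalities of Cauchy--Schwarz and Chebyshev.
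\end{proof}

\subsection{Domain variations} Points of the upper half-space are written $X=(x,z)$, and $\R^n$ is identified with $\{z=0\}$. For a finite signed measure $f$ let
\[
U_f(x,z)=c_{n,s}\int\frac{df(y)}{(|x-y|^2+z^2)^{p/2}}=c\int_0^\infty h^{2s}e^{-z^2/2h^2}f_h(x)\,\frac{dh}h .
\]
Let $dm=c\,z^{1-2s}dX$, normalized as in the appendix. We say that $w$ has \emph{Neumann datum} $f$ if $\int\nabla w\cdot\nabla\phi\,dm=\int\phi(\cdot,0)\,df$ for all smooth compactly supported $\phi$. Thus $U_f$ has Neumann datum $f$.

Let $\bY$ be a smooth Lipschitz vector field on the closed half-space whose last component $Y_z$ vanishes on $\R^n$. Call $Y$ its trace, and set $\dv_m\bY=\dv\bY+(1-2s)Y_z/z$. If $\E(|f|)<\infty$, the \emph{domain variation formula} reads
\begin{equation}\label{DV}
\B(f;Y)=\int\Big\{D\bY\,\nabla U_f\cdot\nabla U_f-\tfrac12|\nabla U_f|^2\dv_m\bY\Big\}\,dm .
\end{equation}
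For Schwartz $f$ it follows by testing with $\bY\cdot\nabla U_f$. The general case follows by truncation and mollification. Indeed, the right-hand side is continuous in the energy norm, and the left-hand side converges by dominated convergence because $G_r*g\lesssim g$.

Differentiating the formula for $U_f$ gives
\begin{equation}\label{gradU}
|\nabla U_f(x,z)|\lesssim\int_0^\infty h^{2s-1}e^{-z^2/4h^2}\big(|f_h|+|h\nabla f_h|\big)(x)\,\frac{dh}h .
\end{equation}
Multiply by $z^{1-s}$ and apply Young's convolution inequality on $((0,\infty),dh/h)$. For every $x$ we obtain
\begin{equation}\label{young}
\int_0^\infty|\nabla U_f|^2z^{1-2s}\,dz\lesssim\int_0^\infty h^{2s}\big(|f_h|^2+|h\nabla f_h|^2\big)\,\frac{dh}h .
\end{equation}

\subsection{The mollified equation} Let $\mu$ be a weak solution. By approximation, Definition \ref{weak} extends to all $\varphi\in C^2$ with bounded first and second derivatives. Testing with Gaussians gives
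\begin{equation}\label{moll}
\p_t\mu_\eps=\dv\big(J_\eps+G_\eps*(\mu\nabla V)\big),\qquad\text{where }\int J_\eps\cdot Y\,dx=\B(\mu;Y_\eps).
\end{equation}
The field $J_\eps$ and its derivatives are bounded in $L^1\cap L^\infty$ by $C_\eps\E(\mu)$.

For $Y$ smooth and bounded together with its derivatives, we have
\begin{equation}\label{comm}
\B(\mu;Y_\eps)-\B(\mu_\eps;Y)=2\int_0^\eps\sum_{k=1}^n\B\big(\p_k\mu_r;Y_{\sqrt{\eps^2-r^2}}\big)\,r\,dr .
\end{equation}
To see this, differentiate $\int\mu_r\nabla u_r\cdot Y_{\sqrt{\eps^2-r^2}}\,dx$ in $r$, using $\p_rf_r=r\Delta f_r$. (This exact form of the Gaussian commutator is used in turbulence theory \cite{J}.)

From now on $\eta\in C_c^\infty(0,T)$ is nonnegative, $I$ is a compact interval containing its support, and a bar denotes integration against $\eta\,dt$. Set
\[
\Pi(r)=\B(\mu;\nabla\mu_r),\qquad\text{so that }|\Pi(r)|\lesssim r^{-n-2}\E(\mu).
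\]
Until Section \ref{sec6}, the equation is used only through the next lemma.

\begin{lem}\label{flux}
For all $r>0$ we have $|\overline\Pi(r)|\le C(n,\eta,V)\int_I\|\mu_r\|_2^2\,dt$.
\end{lem}
\begin{proof}
Multiply \eqref{moll} by $\mu_\eps$, with $\eps=r/\sqrt2$. This gives
\[
\frac d{dt}\iint G_r(x-y)\,d\mu\,d\mu=-2\Pi(r)-\iint\nabla G_r(x-y)\cdot\big(\nabla V(x)-\nabla V(y)\big)\,d\mu\,d\mu .
\]
Integrate against $\eta$ and use $G_r+|x||\nabla G_r|\lesssim G_{\sqrt2r}$.
\end{proof}

\section{The trilinear inequality}\label{sec3}

In this section we prove Theorem \ref{tri}. Put
\[
a=2s+\kappa\in(0,1+s],\qquad\gamma=p+2a=n+a+\kappa=n+2-2q .
\]
Note that $0\le q<3/2$. For $q>0$ the second field in \eqref{triineq} is
\begin{equation}\label{subord}
\nabla(-\Delta)^{-q}\rho=c_q\int_0^\infty r^{2q}\nabla\rho_r\,\frac{dr}r=c_q'\,Y,\qquad Y(x)={\rm p.v.}\!\int\frac{y-x}{|y-x|^\gamma}\,\rho(y)\,dy,
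\end{equation}
where $c_q,c_q'$ are positive and continuous in $q$.

The left-hand side of \eqref{triineq} is continuous in $\kappa\in(\kappa_*,1-s)$, and in $\mu$ for the total variation norm. The right-hand side is lower semicontinuous by Fatou's lemma. We may therefore assume that $\mu$ has compact support, so that $\rho$ is a Schwartz function. Since our constants will be locally uniform in $\kappa$, we may also assume $\kappa\ne0$ and $a\ne1$. In the next two lemmas $q>0$.

Let $u=g*\rho$ and $U=U_\rho$. Given a center $x\in\R^n$, we remove from the expansion \eqref{exp} of $U$ at $x$ the terms of homogeneity less than $a$. With $X=(y,z)$, define
\begin{gather*}
w_x(X)=U(X)-u(x)+\one_{\kappa>0}\,c_0\rho(x)z^{2s}-\one_{a>1}\nabla u(x)\cdot(y-x),\\
R_x=(X-x)\cdot\nabla w_x-aw_x,\qquad S(x)=\int\frac{R_x^2}{|X-x|^{\gamma+2}}\,dm .
\end{gather*}
The Neumann datum of $w_x$ is $f_x=\rho-\one_{\kappa>0}\,\rho(x)$.

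\begin{lem}[Weiss formula]\label{weiss}
For every $x\in\R^n$,
\[
\gamma S(x)=-\int\frac{f_x(y)R_x(y,0)}{|y-x|^\gamma}\,dy .
\]
\end{lem}
\begin{proof}
Take $x=0$ and drop the subscript. Since $a<\min\{2,1+2s\}$, the function $w$ vanishes at the origin to an order greater than $a$. At infinity it grows with an order less than $a$. The corresponding bounds hold for its weighted energy on half-spheres. Hence the boundary terms at $0$ and $\infty$ vanish in the identities below.

Let $\bY=X|X|^{-\gamma}$, so that $\dv_m\bY=(2-2a)|X|^{-\gamma}$. Test the equation of $w$ with $\bY\cdot\nabla w$, as in \eqref{DV}, and then with $|X|^{-\gamma}w$:
\begin{align*}
\int\Big(a|\nabla w|^2-\gamma\frac{(X\cdot\nabla w)^2}{|X|^2}\Big)\frac{dm}{|X|^\gamma}&=\int f\,y\cdot\nabla w\,\frac{dy}{|y|^\gamma},\\
\int\Big(|\nabla w|^2-\gamma\frac{w\,X\cdot\nabla w}{|X|^2}\Big)\frac{dm}{|X|^\gamma}&=\int fw\,\frac{dy}{|y|^\gamma}.
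\end{align*}
Subtracting $a$ times the second line from the first gives
\[
-\gamma\int\frac{R\,X\cdot\nabla w}{|X|^{\gamma+2}}\,dm=\int\frac{fR}{|y|^\gamma}\,dy .
\]
Finally $\int Rw|X|^{-\gamma-2}dm=0$, because in polar coordinates the integrand is the radial derivative of $\frac12|X|^{-2a}w^2$.
\end{proof}

For $0<\tau<1$ let $C_\tau\approx\tau(1-\tau)$ be the constant in the singular integral formula for $(-\Delta)^\tau$. For $\kappa>0$ put
\[
I_\kappa=\iint\frac{\rho(x)\,(\rho(x)-\rho(y))^2}{|x-y|^{n+2\kappa}}\,dx\,dy=\frac1{C_\kappa}\int\rho^2(-\Delta)^\kappa\rho\,dx .
\]
Terms containing $I_\kappa$ are to be omitted when $\kappa<0$.

\begin{lem}[Averaging the center]\label{aver}
With $Y$ as in \eqref{subord},
\[
\min\{1,2-a\}\int\rho\,\nabla u\cdot Y\,dx=\gamma\int\rho\,S\,dx+\frac{\kappa\,C_\kappa}{C_{s+\kappa}}\,I_\kappa .
\]
\end{lem}
\begin{proof}
Call $B=\int\rho\nabla u\cdot Y$. We have
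\[
R_x(y,0)=(y-x)\cdot\nabla u(y)-a\big(u(y)-u(x)\big)-\one_{a>1}(1-a)\nabla u(x)\cdot(y-x).
\]
Near $x$, the product $f_xR_x$ vanishes to order $1+\one_{a>1}+\one_{\kappa>0}$, which exceeds $a+\kappa$. At infinity it decays rapidly if $\kappa<0$, and grows with order at most $\one_{a>1}<a+\kappa$ if $\kappa>0$. So the integral in Lemma \ref{weiss} converges absolutely, with bounds that are polynomial in $x$. We may thus restrict it to $|y-x|>\delta$, integrate against $\rho(x)\,dx$, and let $\delta\to0$.

Consider first the part $\rho(y)$ of $f_x$. The three terms of $R_x$ contribute $B$, $0$ and $\one_{a>1}(1-a)B$, respectively; the second vanishes by antisymmetry in $(x,y)$. Their sum is $\min\{1,2-a\}B$.

If $\kappa>0$ there remains $\int\rho(x)^2\int R_x(y,0)|y-x|^{-\gamma}\,dy\,dx$. The last term of $R_x$ is odd and drops out. We integrate the first term by parts; the boundary term is $O(\delta^{2q})$. Since $\gamma-n-a=\kappa$ and $\gamma=n+2(s+\kappa)$, the inner integral tends to
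\[
\kappa\ {\rm p.v.}\!\int\frac{u(y)-u(x)}{|y-x|^{\gamma}}\,dy=-\frac{\kappa}{C_{s+\kappa}}(-\Delta)^\kappa\rho(x).
\]
The identity follows.
\end{proof}

It remains to pass from $S$ to $A$. The function $S(x)$ measures the failure of homogeneity about $x$. Homogeneity about many centers forces translation invariance, and we quantify this by a moment computation in the spirit of \cite{P}.

\begin{proof}[Proof of Theorem \ref{tri}]
Here $A$, $\pi$, $\beta$, $\Sigma$ refer to the measure $\rho\,dx$. Let first $q>0$.

{\bf Step 1.} Write $\kappa^-=\min\{\kappa,0\}$ and $\kappa^+=\max\{\kappa,0\}$. Fix $\xi$ and $r$, and set $\psi_0=G_r(y-\xi)$ and $\psi_i=r^{-1}(y_i-\xi_i)\psi_0$ for $1\le i\le n$. Define
\[
F_i(x)=\int\psi_i\,\big[(y-x)\cdot\nabla\rho-\kappa^-\rho\big]\,dy,\qquad
e^2=\frac1{\rho_r(\xi)^3}\int G_r(x-\xi)\rho(x)\sum_{i=0}^nF_i(x)^2\,dx .
\]
By scaling, $R_x$ has Neumann datum $(y-x)\cdot\nabla\rho-\kappa f_x$. Green's formula with $\Psi_i=\psi_ie^{-z^2/2r^2}$ gives
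\[
F_i(x)=-\int R_x\Big(\Delta+\frac{1-2s}z\p_z\Big)\Psi_i\,dm+\kappa^+\!\int\psi_i\,\big(\rho(y)-\rho(x)\big)\,dy .
\]
By the Cauchy--Schwarz inequality,
\[
F_i(x)^2\lesssim r^{p-2n-2}\int R_x^2\,e^{-|X-\xi|^2/2r^2}dm+(\kappa^+)^2\int G_r(y-\xi)\big(\rho(y)-\rho(x)\big)^2dy .
\]
Multiply by $r^{-2\kappa}G_r(x-\xi)\rho(x)$ and integrate in $d\xi$, $dr/r$ and $dx$. Since $p-2n-2-2\kappa=-\gamma-2$, Lemma \ref{aver} yields
\begin{equation}\label{ebound}
\int_0^\infty r^{-2\kappa}\int\rho_r^3e^2\,d\xi\,\frac{dr}r\lesssim\int\rho S+\kappa^2I_\kappa\lesssim\int\rho\nabla u\cdot Y .
\end{equation}

{\bf Step 2.} We claim that $|\beta|\lesssim e$ wherever $|\beta|^2\le n+2$. Let $\hat x=(x-\xi)/r$ and $F'=(F_1,\dots,F_n)$. Integration by parts gives
\begin{align*}
-F_0/\rho_r(\xi)&=n+\kappa^--\tr\Sigma+\beta\cdot(\hat x-\beta),\\
-(F'-\beta F_0)/\rho_r(\xi)&=v+(\Sigma-I)\hat x,
\end{align*}
with $v$ independent of $x$. Let $\hat x$ have law $\pi$. Taking the mean and variance of the first line and the variance of the second, we find
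\[
|n+\kappa^--\tr\Sigma|\le e,\qquad\Sigma\beta\cdot\beta\le e^2,\qquad\sum_i\lambda_i(1-\lambda_i)^2\le(1+|\beta|^2)e^2,
\]
where the $\lambda_i$ are the eigenvalues of $\Sigma$.

Suppose $e\le e_0$, with $e_0$ small in terms of $n$ and $1+\kappa^->0$. Then each $\lambda_i$ is close to $0$ or to $1$. None is close to $0$, because their sum is close to $n+\kappa^->n-1$. Hence $\Sigma\ge\frac12I$ and $|\beta|^2\le2e^2$. If $e>e_0$ the claim is trivial. The claim, \eqref{ebound} and Lemma \ref{rh} prove \eqref{triineq}.

{\bf Step 3.} If $q=0$, the left-hand side of \eqref{triineq} is $\frac12\int\rho^2(-\Delta)^{\kappa}\rho=\frac12C_\kappa I_\kappa$. For every $x$ we have
\[
|r\nabla\rho_r(\xi)|^2\le n\int G_r(y-\xi)\big(\rho(y)-\rho(x)\big)^2dy .
\]
Multiplying by $r^{-2\kappa}G_r(x-\xi)\rho(x)$ and integrating as in Step 1 concludes the proof.
\end{proof}

\section{Improvement of regularity}\label{sec4}

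\begin{defn}
A weak solution is \emph{$\kappa$-regular} if $\int_0^1r^{-2\kappa}\,\overline A(r)\,\frac{dr}r<\infty$ for every $\eta$.
\end{defn}

\begin{thm}[Improvement of regularity]\label{improve}
A weak solution which is $\kappa$-regular for some $\kappa>\kappa_*$ is $(1-s)$-regular.
\end{thm}

We shall apply Theorem \ref{tri} to $\mu_\eps$. The resulting commutator is not small, but the next lemma shows that it involves only scales close to $\eps$.

\begin{lem}\label{commest}
Let $\mu$ be a probability measure of finite energy, $\kappa_*<\kappa\le1-s$, and $y(r)=r^{-2\kappa}A(r)$. There is $\sigma>0$ such that, for $l\ge\eps$,
\begin{multline*}
l^{2q}\big|\Pi(\sqrt{l^2+\eps^2})-\B(\mu_\eps;\nabla\mu_l)\big|\\
\lesssim\Big(\frac\eps l\Big)^\sigma\Big[y(l/2)+\int_0^\infty\min\Big\{\frac h\eps,\frac\eps h\Big\}^\sigma y(h)\,\frac{dh}h\Big].
\end{multline*}
Both $\sigma$ and the implied constant are locally uniform in $\kappa$.
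\end{lem}
\begin{proof}
Let $H_h=G_{3h}*|b_h|$. By the semigroup property,
\begin{equation}\label{major}
|\tau\nabla\mu_\tau|+|\tau^2D^2\mu_\tau|\lesssim H_h\qquad\text{for }2h\le\tau\le3h .
\end{equation}
Apply \eqref{comm} with $Y=\nabla\mu_l$, and put $\ell=l/2$. The fields on its right-hand side have derivative at most $Cl^{-2}H_\ell$, by \eqref{major}. We extend them independently of $z$ and use \eqref{DV} and \eqref{young} with $f=\p_k\mu_r$. With $\tau=\sqrt{r^2+h^2}$ we have $|f_h|^2+|h\nabla f_h|^2\lesssim\tau^{-2}H_{\tau/2}^2$. Polar coordinates in $(r,h)$ give
\[
\int_0^\eps\!\!\int_0^\infty h^{2s-1}\tau^{-2}H_{\tau/2}^2\,dh\,r\,dr\lesssim\int_0^\infty h^{2s}\min\{1,\eps/h\}^2H_h^2\,\frac{dh}h .
\]
Since $2q-2=-2s-2\kappa$, the quantity to be estimated is at most
\begin{equation}\label{tobound}
Cl^{-2\kappa}\int_0^\infty\Big(\frac hl\Big)^{2s}\min\{1,\eps/h\}^2\int H_\ell H_h^2\,dx\,\frac{dh}h .
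\end{equation}

For $h\ge\ell$, H\"older's inequality and Lemma \ref{rh} give $\int H_\ell H_h^2\lesssim A(\ell)^{1/3}A(h)^{2/3}$.

For $h\le\ell$ we claim that $\int H_\ell H_h^2\lesssim A(\ell)^{1/2}A(h)^{1/2}$. Let $K=G_{3h}*H_\ell$. By the inequalities of Jensen and Cauchy--Schwarz,
\[
\int H_\ell H_h^2\le\int K|b_h|^2\le\Big(\int\mu_hK^2\Big)^{1/2}\Big(\int\frac{|b_h|^4}{\mu_h}\Big)^{1/2}.
\]
The last integral is at most $CA(h)$ by Lemma \ref{rh}. For the other one let $\ell'=(10h^2+9\ell^2)^{1/2}\le5\ell$. Then $\|\mu_{\ell'}-\mu_\ell\|_3\lesssim\|b_\ell\|_3$, and Jensen's inequality gives
\[
\int\mu_hK^2\le\int\mu_{\ell'}|b_\ell|^2\le A(\ell)+C\|b_\ell\|_3^3\lesssim A(\ell).
\]
This proves the claim.

Thus \eqref{tobound} is bounded by the integral in $dh/h$ of $C(y(\ell)+y(h))$ times the weight
\[
\Big(\frac\eps l\Big)^2\Big(\frac lh\Big)^{2-2s-4\kappa/3}\quad(h\ge\ell),\qquad
\Big(\frac\eps l\Big)^a\Big(\frac h\eps\Big)^a\min\Big\{1,\frac\eps h\Big\}^2\quad(h\le\ell),
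\]
where $a=2s+\kappa$. Since $0<a<2$ and $2-2s-4\kappa/3\ge\frac23(1-s)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{improve}]
We show that for each $\kappa\in(\kappa_*,1-s]$ there is $\delta=\delta(\kappa)\in(0,1-s)$ such that $(\kappa-\delta)$-regularity implies $\kappa$-regularity. Moreover $\delta(\kappa)$ will be bounded below on compact subsets of $(\kappa_*,1-s)$. Finitely many steps then lead to the exponent $1-s-\delta(1-s)$, and one more leads to $1-s$.

{\bf Step 1.} Assume that $\mu$ is $(\kappa-\delta)$-regular. We claim that
\begin{equation}\label{hole}
\int_{2\eps}^\infty\overline y(l)\,\frac{dl}l\le C_1+\int_0^\infty\overline y(\lambda\eps)\,d\omega(\lambda),\qquad0<\eps<1 .
\end{equation}
Here $C_1$ may depend on everything except $\eps$. The measure $\omega$ depends only on $n,s,\kappa$ and satisfies $\int(1+\lambda^{-\sigma/2})\,d\omega\le C_2$, with $C_2$ locally uniform in $\kappa\in(\kappa_*,1-s)$.

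Apply Theorem \ref{tri} to $\rho=\mu_\eps(t)$ and write $l=\sqrt{r^2+\eps^2}$. The right-hand side of \eqref{triineq} is at least $c\int_{2\eps}^\infty y\,dl/l$. By \eqref{subord}, the left-hand side equals $c_q\int_0^\infty r^{2q}\B(\mu_\eps;\nabla\mu_l)\,dr/r$ if $q>0$, and $\B(\mu_\eps;\nabla\mu_\eps)$ if $q=0$. Lemma \ref{commest} replaces $\B$ by $\Pi$, with an error of the form $\int y(\lambda\eps)\,d\omega$. After integration against $\eta$, it remains to bound
\begin{equation}\label{mainterm}
\int_0^\infty r^{2q}\big|\overline\Pi(\sqrt{r^2+2\eps^2})\big|\,\frac{dr}r\quad(q>0),\qquad|\overline\Pi(\sqrt2\eps)|\quad(q=0).
\end{equation}
The range $r>1$ is harmless, because $|\Pi(r)|\lesssim r^{-n-2}\E(\mu)$. For $r<1$ and $r'\ge r$ we have $\|\mu_{r'}\|_2^2\le M(r)^{1/2}$. So Lemma \ref{flux}, \eqref{MA} and the assumption give
\[
|\overline\Pi(r')|\le C\Big(\int_IM(r)\,dt\Big)^{1/2}\le C(1+r^{\kappa-\delta}).
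\]
If $\kappa-\delta\ge0$, which includes the case $q=0$, this is bounded. Otherwise $2q+\kappa-\delta>2(1-s-\delta)>0$. In both cases \eqref{mainterm} is bounded independently of $\eps$, and \eqref{hole} follows.

{\bf Step 2.} We conclude by a weighted form of Widman's hole filling. Let $w(\tau)=\min\{1,\tau\}^{2\delta}$ and $0<\eps_0<1$. By the assumption,
\[
N=\int_0^\infty\overline y(l)\,w(l/\eps_0)\,\frac{dl}l<\infty .
\]
Average \eqref{hole} with respect to the probability $2\delta\,w(\eps/\eps_0)\,d\eps/\eps$ on $(0,\eps_0)$. The left-hand side becomes $\int\overline y(l)\,w(l/2\eps_0)\,dl/l\ge N/4$. Since $w(\tau/\lambda)\le\max\{1,\lambda^{-2\delta}\}w(\tau)$, for $4\delta\le\sigma$ we obtain
\[
N/4\le C_1+2\delta C_2N .
\]
If also $16\delta C_2\le1$, then $N\le8C_1$. Letting $\eps_0\to0$ shows that $\mu$ is $\kappa$-regular.
\end{proof}

\section{Solutions of finite energy}\label{sec5}

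Throughout this section $s<1/2$, so that $\kappa_*=-2s$.

\begin{thm}\label{start}
Every weak solution is $\kappa$-regular for some $\kappa>-2s$.
\end{thm}

The proof rests on three lemmas. Let $U=U_\mu$ and $\chi_r(X)=e^{-|X|^2/2r^2}$. Define the averaged energy and its radial part by
\begin{align*}
D(r)&=r^{-p}\iint\chi_r(X-x)\,|\nabla U(X)|^2\,dm(X)\,d\mu(x),\\
E(r)&=r^{-p-2}\iint\chi_r(X-x)\,\big((X-x)\cdot\nabla U(X)\big)^2\,dm(X)\,d\mu(x).
\end{align*}
Both are at most $Cr^{-p}\E(\mu)$.

\begin{lem}[Monotonicity formula]\label{mono}
For $0<\eps<R$ we have
\[
\overline D(\eps)+2\int_\eps^R\overline E(r)\,\frac{dr}r\le\overline D(R)+C_0R^2,
\]
where $C_0$ depends on the solution, $V$ and $\eta$.
\end{lem}
\begin{proof}
Use \eqref{DV} with $\bY=\nabla\int\chi_r(X-x)\,d\mu(x)$, whose trace is $(2\pi r^2)^{n/2}\nabla\mu_r$. We have
\[
r^2D^2\chi_r=(X\otimes X/r^2-I)\chi_r,\qquad r^2\dv_m\nabla\chi_r=(|X|^2/r^2-p-2)\chi_r .
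\]
Therefore $(2\pi)^{n/2}r^{2+2s}\Pi(r)=E(r)-\frac12rD'(r)$. Since $G_r\lesssim r^{-2s}g$, Lemma \ref{flux} gives $|\overline\Pi(r)|\le Cr^{-2s}$. Integrate in $dr/r$.
\end{proof}

Let $\D_j$ be the family of dyadic cubes of side $2^{-j}$. For $Q\in\D_j$ put $\theta(Q)=2^{jp}\mu(Q)$, and let $\theta_j=\sum_{Q\in\D_j}\theta(Q)\one_Q$. Writing $\|\cdot\|$ for the norm of $L^2(\mu)$, set
\[
P_j=\|\theta_j\|^2,\qquad W_i=\Big\|\sum_{j\ge i}\theta_j\Big\|^2\ge\sum_{j\ge i}P_j .
\]
By \eqref{cubes}, $P_j\approx r^{4s}M(r)$ for $r=2^{-j}$. If $Q$ has side $\ell$, then $-U_z\gtrsim\mu(Q)\ell^{-p-1}$ on $Q\times(\ell/2,\ell)$, because $\mu\ge0$. Hence
\begin{equation}\label{whit}
\theta(Q)\mu(Q)\lesssim\int_{Q\times(\ell/2,\ell)}U_z^2\,dm .
\end{equation}

\begin{lem}\label{Dbounds}
For $r=2^{-i}$ we have $P_i\lesssim D(r)$ and $D(2r)\lesssim P_i+P_i^{1/2}W_i^{1/2}$.
\end{lem}
\begin{proof}
The first bound follows from \eqref{whit}. For the second, use $\mu_h+|h\nabla\mu_h|\lesssim\mu_{2h}$ in \eqref{gradU} and split the integral at $h=r$. The part $h>r$ is at most $Z(x)=\int_r^\infty h^{2s-1}\mu_{2h}\,dh/h$, and $\|Z\|_3\lesssim r^{2s-1}M(r)^{1/3}$ because $s<1/2$. The part $h<r$ is treated as in \eqref{young}. We get
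\[
D(2r)\lesssim r^{2s}\int\mu_{2r}\Big[r^{2-2s}Z^2+\int_0^rh^{2s}\mu_{2h}^2\,\frac{dh}h\Big]dx .
\]
The first term is at most $Cr^{4s}M(r)\approx P_i$.

Now let $2^{-j-1}<h\le2^{-j}$ with $j\ge i$, and let $x_Q$ be the center of $Q$. By the Cauchy--Schwarz inequality, $\mu_{2h}^2\lesssim h^{-n}\sum_{Q\in\D_j}\mu(Q)^2G_{3h}(\cdot-x_Q)$. Hence
\[
h^{2s}\int\mu_{2r}\mu_{2h}^2\,dx\lesssim\int\theta_j\,\mu_{4r}\,d\mu .
\]
Sum over $j$ and apply the Cauchy--Schwarz inequality again. By Jensen's inequality $\|\mu_{4r}\|^2\le\int\mu_r^2\,\mu_{\sqrt{15}r}\,dx\le M(r)$, and the bound follows.
\end{proof}

The next lemma says that the radial energy controls the full energy. It uses $p>n-1$, which is what excludes hypersurfaces.

\begin{lem}\label{radial}
For $i\le N$ we have
\[
\Big\|\sum_{j=i}^N\theta_j\Big\|^2\lesssim P_N+\int_{2^{-N}}^{2^{1-i}}E(r)\,\frac{dr}r .
\]
\end{lem}
\begin{proof}
Fix an integer $K$. Call $Q\in\D_j$ \emph{bad} if more than half of its mass lies within distance $2^{-j-K}$ of some hyperplane of $\R^n$, and \emph{good} otherwise. Split $\theta_j=\theta_j^b+\theta_j^g$ accordingly.

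{\bf Step 1: bad cubes.} Half of the mass of a bad cube lies in at most $C2^{K(n-1)}$ cubes of $\D_{j+K}$. By the Cauchy--Schwarz inequality,
\[
\int_Q\theta_{j+K}\,d\mu\ge c\,2^{K(1-2s)}\theta(Q)\mu(Q)\ge4\,\theta(Q)\mu(Q)
\]
once $K=K(n,s)$ is large. So $\theta_j^b\le\frac14\mathbb E_\mu[\theta_{j+K}\,|\,\D_j]$. Lemma \ref{doob} and the bound $\theta_{N+k}\le2^{kp}\theta_N$ give
\[
\Big\|\sum_{j=i}^N\theta_j^b\Big\|\le\frac12\Big\|\sum_{j=i}^N\theta_{j+K}\Big\|\le\frac12\Big\|\sum_{j=i}^N\theta_j\Big\|+CP_N^{1/2}.
\]
It therefore suffices to estimate $\|\sum_{j=i}^N\theta_j^g\|$.

{\bf Step 2: good cubes.} Below $Q$ runs over the good cubes of generations $i$ to $N$, and $\ell$ is its side. Expanding the square and using \eqref{whit},
\begin{equation}\label{good}
\Big\|\sum_{j=i}^N\theta_j^g\Big\|^2\le2\sum_Q\theta(Q)\sum_{Q'\subset Q}\theta(Q')\mu(Q')\lesssim\sum_Q\theta(Q)\int_{Q\times(0,\ell)}U_z^2\,dm .
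\end{equation}
Let $\varphi$ equal $1$ on $Q\times[0,\ell]$, be supported in $\hat Q=2Q\times[0,2\ell]$, and satisfy $|\nabla\varphi|\lesssim1/\ell$. The field $\bY=(0,z\varphi^2)$ has zero trace, so \eqref{DV} gives
\[
s\int\varphi^2U_z^2\,dm\le(1-s)\int\varphi^2|\nabla_xU|^2\,dm+C\int z\varphi|\nabla\varphi||\nabla U|^2\,dm .
\]
After absorbing part of the last term,
\[
\int_{Q\times(0,\ell)}U_z^2\,dm\lesssim\ell^{-2}\int_{\hat Q}\big(\ell^2|\nabla_xU|^2+z^2U_z^2\big)\,dm .
\]

Fix $X\in\hat Q$. The affine function $\Lambda(x)=(X-x)\cdot\nabla U(X)$ has slope $|\nabla_xU(X)|$. As $Q$ is good, $|\Lambda|\ge2^{-K}\ell|\nabla_xU(X)|$ on at least half of the mass of $Q$. Also $|zU_z(X)|\le|\Lambda|+C\ell|\nabla_xU(X)|$ on $Q$. Hence
\[
\theta(Q)\int_{Q\times(0,\ell)}U_z^2\,dm\lesssim\ell^{-p-2}\int_Q\int_{\hat Q}\big((X-x)\cdot\nabla U\big)^2\,dm\,d\mu(x).
\]
Summed over the cubes of side $\ell$, this is at most $CE(r)$ for every $r\in[\ell,2\ell]$. Inserting it in \eqref{good} finishes the proof.
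\end{proof}

\begin{proof}[Proof of Theorem \ref{start}]
Integrate Lemma \ref{radial} against $\eta$. Use $P_N\lesssim D(2^{-N})$ and Lemma \ref{mono}, and let $N\to\infty$. This gives
\[
\overline W_i\lesssim\overline D(2^{1-i})+C_04^{-i}<\infty .
\]
By Lemma \ref{Dbounds} and absorption, $\overline W_i\lesssim\overline P_i+C_04^{-i}$. Hence the finite sums $T_i=\sum_{j\ge i}(\overline P_j+C_04^{-j})$ satisfy $T_i\le C(n,s)(T_i-T_{i+1})$, and so they decay geometrically. Therefore $\overline M(r)\le Cr^{-4s+\delta}$ for $r\le1$, with $\delta=\delta(n,s)>0$. By \eqref{MA}, $\mu$ is $\kappa$-regular for all $\kappa<-2s+\delta/2$.
\end{proof}

\section{Renormalization}\label{sec6}

We now show that $(1-s)$-regularity is just enough for the chain rule. Write
\[
\langle f,h\rangle=\frac{C_{1-s}}2\iint\frac{(f(x)-f(y))(h(x)-h(y))}{|x-y|^{n+2-2s}}\,dx\,dy .
\]

\begin{prop}\label{renorm}
Let $\mu$ be a $(1-s)$-regular weak solution. Then $\mu=\rho\,dx$ for a.e.\ $t$, with $\rho\in L^3_{\rm loc}((0,T);L^3)$. Let $\Phi(t,k)$ be smooth for $k\ge0$ and $t$ in an open subinterval of $(0,T)$. Assume that, locally uniformly in $t$,
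\[
\Phi(t,0)=0,\qquad0\le(1+k)\Phi_{kk}\le C,\qquad|\Phi_t|\le Ck,
\]
and let $\Psi(t,k)=\int_0^k\tau\,\Phi_{kk}(t,\tau)\,d\tau$. Then, in the sense of distributions,
\begin{equation}\label{ren}
\frac d{dt}\int\Phi(t,\rho)+\langle\Psi(t,\rho),\rho\rangle\le\int\Phi_t(t,\rho)+\int\Psi(t,\rho)\,\Delta V .
\end{equation}
Equality holds if $\rho\in L^2_{\rm loc}((0,T);H^{1-s})$.
\end{prop}
\begin{proof}
The first claim follows from \eqref{MA}. Below, norms are taken on $\R^n\times I$, and $\nu=\frac23(1-s)$. By Lemma \ref{rh}, $\int_0^\infty r^{-3\nu}\|b_r\|_3^3\,dr/r<\infty$. Since $\|\nabla\mu_r\|_3$ is nonincreasing in $r$, we deduce
\[
\|\nabla\mu_r\|_3\le Cr^{\nu-1}\ \text{ for all }r>0,\qquad\|\nabla\mu_r\|_3=o(r^{\nu-1})\ \text{ as }r\to0 .
\]
Then $\|D^2\mu_r\|_3\le Cr^{\nu-2}$. The formula $u_r=c\int_0^\infty h^{2s}\mu_{\sqrt{r^2+h^2}}\,dh/h$ gives $\|D^2u_r\|_3\le Cr^{2s+\nu-2}$.

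Write \eqref{moll} as $\p_t\mu_\eps=\dv(\mu_\eps\nabla(u_\eps+V)+Z_\eps)$. By \eqref{comm} and the bound $|G_\eps*(\mu\nabla V)-\mu_\eps\nabla V|\le C\eps\mu_{2\eps}$,
\[
\|Z_\eps\|_{3/2}\le2\int_0^\eps\|\nabla\mu_r\|_3\|D^2u_r\|_3\,r\,dr+C\eps\le C\eps^{1-\nu}.
\]
Multiplying the equation by $\Phi_k(t,\mu_\eps)$ gives \eqref{ren} for $\mu_\eps$, with equality and with the extra term $-\int\Phi_{kk}\nabla\mu_\eps\cdot Z_\eps$. This term tends to zero in $L^1(I)$.

We have $\mu_\eps\to\rho$ in $L^1\cap L^3$ and a.e. The integrand of $\langle\Psi(t,\mu_\eps),\mu_\eps\rangle$ is nonnegative, so Fatou's lemma gives \eqref{ren}. If $\rho\in L^2(I;H^{1-s})$, then in that space $\mu_\eps$ converges strongly and $\Psi(t,\mu_\eps)$ converges weakly, because $\Psi$ is Lipschitz in $k$. Equality follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The solution is $\kappa$-regular for some $\kappa>\kappa_*$. For $s<1/2$ this is Theorem \ref{start}. For $s\ge1/2$ it follows from \eqref{H}, \eqref{cubes} and \eqref{MA}. By Theorem \ref{improve}, Proposition \ref{renorm} applies.

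(1) Since $|\{\rho>k/2\}|\le2/k$, for every $x$ we have
\[
\int_{\{\rho\le k/2\}}|x-y|^{-n-2+2s}\,dy\ge c\,k^{(2-2s)/n}.
\]
Hence $\langle\one_{\{\rho>k\}},\rho\rangle\ge c\,k^{1/\alpha}|\{\rho>k\}|$.

Let $\Theta$ be smooth and convex, zero on $(-\infty,0]$, positive on $(0,\infty)$, with $\Theta'=1$ on $[1,\infty)$. Let $t_0$ be a Lebesgue point of $t\mapsto\int\rho^3dx$. For $t>t_0$ put
\[
\lambda(t)=C_*\big((t-t_0)^{-1}+L\big)^\alpha,\qquad\Phi(t,k)=\Theta(k-\lambda(t)).
\]
By \eqref{ren} and the layer cake formula,
\[
\frac d{dt}\int\Phi(t,\rho)\le\int_\lambda^\infty\Theta''(k-\lambda)\big(-\lambda'+Lk-c\,k^{1+1/\alpha}\big)\,|\{\rho>k\}|\,dk .
\]
Since $-\lambda'\le\lambda/(t-t_0)$, this is nonpositive if $C_*=C_*(n,s)$ is large.

Moreover $0\le\int\Phi(t,\rho)\le\lambda^{-2}\int\rho^3$, so the average of $\int\Phi(t,\rho)$ over $(t_0,t_0+h)$ tends to $0$ with $h$. Thus $\rho\le\lambda(t)$ for a.e.\ $t>t_0$. Letting $t_0\to0$ gives (1) for a.e.\ $t$. By narrow continuity it holds for every $t$.

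(2) Take $\Phi=(k+\delta)\log(k+\delta)-\delta\log\delta$, so that $\Psi'=k/(k+\delta)$ increases to $1$ as $\delta\to0$. By (1) and the bound on the first moment, $\int\Phi(\rho)\to\int\rho\log\rho$ boundedly on compact time intervals. By monotone convergence, \eqref{ren} gives $\rho\in L^2_{\rm loc}((0,T);H^{1-s})$. Then \eqref{ren} is an equality, and the same limit proves the entropy identity.

(3) Since $|\widehat{\nabla u}|=|\xi|^{1-2s}|\hat\rho|$ and $\hat\rho$ is bounded, (2) implies $\nabla u\in L^2_{\rm loc}((0,T);L^2)$. By mollification, $\B(\mu;Y)=\int\rho\nabla u\cdot Y$ for bounded Lipschitz $Y$. Multiplying \eqref{moll} by $u_\eps$, and testing the equation with $V$, we obtain
\[
\frac d{dt}\Big(\frac12\E(\mu_\eps)+\int V\rho\Big)=-\int\rho\,\nabla(u+V)\cdot\nabla(u_{\sqrt2\eps}+V).
\]
Integrate over $(t_1,t_2)$ and let $\eps\to0$, using that $\rho$ is bounded there.
\end{proof}

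\appendix
\section{}

The following properties of the extension are standard; see \cite{CS}. The function $U_f$ solves $\dv(z^{1-2s}\nabla U_f)=0$ in $\{z>0\}$. The constant in $dm=c\,z^{1-2s}dX$ can be chosen so that $U_f$ has Neumann datum $f$, and then $\int|\nabla U_f|^2dm=\E(f)$.

In Fourier variables $\hat U_f=|\xi|^{-2s}\phi(|\xi|z)\hat f$, where $\phi(\tau)=c\,\tau^sK_s(\tau)=1-c_0\tau^{2s}+O(\tau^2)$ and $K_s$ is the modified Bessel function. Hence, for Schwartz $f$,
\begin{equation}\label{exp}
U_f(y,z)=g*f(y)-c_0f(y)z^{2s}+O(z^2),
\end{equation}
and this expansion may be differentiated. The function $-c_0z^{2s}$ has Neumann datum $1$.

We also used the following case of an inequality of Burkholder, Davis and Gundy \cite{BDG}.

\begin{lem}\label{doob}
Let $\mathbb E_j$ be the conditional expectations of an increasing filtration, and let $f_j\ge0$ be finitely many bounded functions. Then $\|\sum_j\mathbb E_jf_j\|_{L^2}\le2\|\sum_jf_j\|_{L^2}$.
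\end{lem}
\begin{proof}
Let $S_k=\sum_{j\le k}\mathbb E_jf_j$, and let $S$ be the full sum. Then
\[
\int S^2\le2\sum_k\int S_k\,\mathbb E_kf_k=2\sum_k\int S_kf_k\le2\int S\sum_kf_k,
\]
and the Cauchy--Schwarz inequality applies.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BCLR} D. Balagu\'e, J. A. Carrillo, T. Laurent, and G. Raoul. Dimensionality of local minimizers of the interaction energy. {\em Arch. Ration. Mech. Anal.}, 209:1055--1088, 2013.
\bibitem{BIK} P. Biler, C. Imbert, and G. Karch. The nonlocal porous medium equation: Barenblatt profiles and other weak solutions. {\em Arch. Ration. Mech. Anal.}, 215:497--529, 2015.
\bibitem{BDG} D. L. Burkholder, B. J. Davis, and R. F. Gundy. Integral inequalities for convex functions of operators on martingales. In {\em Proc. Sixth Berkeley Symp. Math. Statist. Probab.}, vol. II, pages 223--240, 1972.
\bibitem{CS} L. Caffarelli and L. Silvestre. An extension problem related to the fractional Laplacian. {\em Comm. Partial Differential Equations}, 32:1245--1260, 2007.
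\bibitem{CSV} L. Caffarelli, F. Soria, and J. L. V\'azquez. Regularity of solutions of the fractional porous medium flow. {\em J. Eur. Math. Soc.}, 15:1701--1746, 2013.
\bibitem{CV} L. Caffarelli and J. L. V\'azquez. Nonlinear porous medium flow with fractional potential pressure. {\em Arch. Ration. Mech. Anal.}, 202:537--565, 2011.
\bibitem{CFP} D. Carazzato, N. Fusco, and A. Pratelli. Continuity of critical points for 1-dimensional non-local energies. arXiv:2507.22721, 2025.
\bibitem{CDM} J. A. Carrillo, M. G. Delgadino, and A. Mellet. Regularity of local minimizers of the interaction energy via obstacle problems. {\em Comm. Math. Phys.}, 343:747--781, 2016.
\bibitem{CGPS} J. A. Carrillo, R. Guimar\~aes, D. Padilla-Garza, and R. Shu. A variational approach to an anisotropic nonlocal porous medium equation with drift. arXiv:2611.24677, 2026.
\bibitem{CaS} J. A. Carrillo and R. Shu. From radial symmetry to fractal behavior of aggregation equilibria for repulsive-attractive potentials. arXiv:2107.05079, 2021.
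\bibitem{CCFS} A. Cheskidov, P. Constantin, S. Friedlander, and R. Shvydkoy. Energy conservation and Onsager's conjecture for the Euler equations. {\em Nonlinearity}, 21:1233--1252, 2008.
\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka, and T. Tao. Global existence and scattering for rough solutions of a nonlinear Schr\"odinger equation on $\R^3$. {\em Comm. Pure Appl. Math.}, 57:987--1014, 2004.
\bibitem{CET} P. Constantin, W. E, and E. S. Titi. Onsager's conjecture on the energy conservation for solutions of Euler's equation. {\em Comm. Math. Phys.}, 165:207--209, 1994.
\bibitem{DT} D. De Silva and S. Terracini. Segregated configurations involving the square root of the laplacian and their free boundaries. {\em Calc. Var. Partial Differential Equations}, 58, 2019.
\bibitem{JNRT} B. Jaye, F. Nazarov, M. C. Reguera, and X. Tolsa. The Riesz transform of codimension smaller than one and the Wolff energy. {\em Mem. Amer. Math. Soc.}, 266, 2020.
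\bibitem{J} P. L. Johnson. Energy transfer from large to small scales in turbulence by multiscale nonlinear strain and vorticity interactions. {\em Phys. Rev. Lett.}, 124:104501, 2020.
\bibitem{LMS} S. Lisini, E. Mainini, and A. Segatti. A gradient flow approach to the porous medium equation with fractional pressure. {\em Arch. Ration. Mech. Anal.}, 227:567--606, 2018.
\bibitem{MR} A. Mart\'inez-Finkelshtein and E. A. Rakhmanov. Critical measures, quadratic differentials, and weak limits of zeros of Stieltjes polynomials. {\em Comm. Math. Phys.}, 302:53--111, 2011.
\bibitem{MV} M. S. Melnikov and J. Verdera. A geometric proof of the $L^2$ boundedness of the Cauchy integral on Lipschitz graphs. {\em Internat. Math. Res. Notices}, (7):325--331, 1995.
\bibitem{P} D. Preiss. Geometry of measures in $\R^n$: distribution, rectifiability, and densities. {\em Ann. of Math.}, 125:537--643, 1987.
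\bibitem{Sch} S. Schochet. The weak vorticity formulation of the 2-D Euler equations and concentration-cancellation. {\em Comm. Partial Differential Equations}, 20:1077--1104, 1995.
\bibitem{Se} S. Serfaty. Mean field limit for Coulomb-type flows (with an appendix by M. Duerinckx and S. Serfaty). {\em Duke Math. J.}, 169:2887--2935, 2020.
\bibitem{SV} S. Serfaty and J. L. V\'azquez. A mean field equation as limit of nonlinear diffusions with fractional Laplacian operators. {\em Calc. Var. Partial Differential Equations}, 49:1091--1120, 2014.
\bibitem{W} G. S. Weiss. A homogeneity improvement approach to the obstacle problem. {\em Invent. Math.}, 138:23--50, 1999.
\end{thebibliography}
\end{document}
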